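# Symmetry and multiplicity of stationary solutions to a fourth-order MEMS model with clamped boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary solutions to a fourth-order model for microelectromechanical systems (MEMS) in the unit ball are studied for bending $B>0$ and tension $T\ge0$. All of them are shown to be radially symmetric and to form a single analytic curve. Below the pull-in voltage there are exactly two solutions in one space dimension, whatever the tension, and in the disk when $T\le 8B$. This fails in the disk for large tension, where the largest number of coexisting solutions is asymptotic to $\frac{2\sqrt2}{3\pi}\ln(T/B)$. The symmetry result rests on an extension of Boggio's theorem to $B\Delta^2-T\Delta$ in every dimension.

## 1. Introduction

In an electrostatic MEMS device, a voltage pulls a clamped elastic plate towards a rigid electrode. If the device is thin and the plate is the unit ball $\mathbb B_1$ of $\mathbb R^d$, an equilibrium deflection $u$ satisfies

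$$B\Delta^2u-T\Delta u=-\frac{\lambda}{(1+u)^2}\ \text{ in }\mathbb B_1,\qquad u=\partial_\nu u=0\ \text{ on }\partial\mathbb B_1,\tag{1.1}$$

see [5, 12]. The parameters $B>0$, $T\ge0$, and $\lambda>0$ measure bending, tension, and the squared voltage. By a solution we mean $u\in C^4(\mathbb B_1)\cap C^2(\bar{\mathbb B}_1)$ with $u>-1$ in $\bar{\mathbb B}_1$.

For $d=1,2$, Laurençot and Walker [10, Theorem 1.1] constructed a continuous curve of radially symmetric solutions. It joins $(\lambda,u)=(0,0)$ to $(0,\omega)$, where $\omega$ is an explicit profile with $\omega(0)=-1$. They obtained a threshold $\lambda_*$ with at least two radially symmetric solutions below it and none above it. Their result leaves open whether there are further solutions, and they ask in [10, Remark 2.4] whether non-symmetric ones exist for $\lambda>\lambda_*$.

More is known without tension. All solutions are then radially symmetric by Berchio, Gazzola, and Weth [1], and mountain pass solutions are studied in [8]. For $d=1$ and $T=0$, Lin and Pan [13], building on Korman [9], proved that there are exactly two solutions for $\lambda<\lambda_*$; they list the case $T>0$ as open. We are not aware of an exact multiplicity result in the disk, even for $T=0$. Our first result is the following.

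**Theorem 1.1.** *Let $d\in\{1,2\}$, $B>0$, and $T\ge0$.*

*(i) Every solution to (1.1) is radially symmetric. In particular, there is none for $\lambda>\lambda_*$.*

*(ii) The set of all solutions is a real analytic curve $(\Lambda(s),U(s))$, $s\in(0,\infty)$, in $\mathbb R\times C^4(\bar{\mathbb B}_1)$, parametrized by $s=\lambda(1+u(0))^{-3}$. In $\mathbb R\times C^1(\bar{\mathbb B}_1)$ it converges to $(0,0)$ as $s\to0$ and to $(0,\omega)$ as $s\to\infty$. The function $\Lambda$ has finitely many critical points, and there are exactly two solutions for small $\lambda$.*

*(iii) If $d=1$, or if $d=2$ and $T\le8B$, then $\Lambda$ has only one critical point, a non-degenerate maximum. There are then exactly two solutions for $\lambda\in(0,\lambda_*)$ and exactly one for $\lambda=\lambda_*$.*

A restriction on the tension is necessary in the disk. For $B=0$ the solution curve has infinitely many folds and spirals towards $\lambda=4T/9$, see [5]. Formal asymptotics and computations by Lindsay and Ward [14] indicate that bending destroys this infinite spiral. The next result determines how much of it survives.

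**Theorem 1.2.** *Let $d=2$ and let $N$ be the maximum over $\lambda>0$ of the number of solutions to (1.1). Then*

$$N=\Big(\frac{2\sqrt2}{3\pi}+o(1)\Big)\ln\frac TB\qquad\text{as }T/B\to\infty.$$

*The same asymptotics holds for the number of critical points of $\Lambda$, and for the number of solutions at a suitable voltage $\lambda=(4/9+o(1))T$.*

We do not determine the value of $T/B$ at which a third solution first appears, and the constant $8$ is not claimed to be optimal.

The obstacle to symmetry for $T>0$ is the lack of a maximum principle. Boggio's theorem [2] covers $T=0$. For $T>0$, sign preservation is known in one dimension [7], for radially symmetric data [11], and for tensions that are large in terms of the data [3, 4]. In the ball, none of these restrictions is needed.

**Theorem 1.3.** *Let $B>0$ and $T\ge0$.*

*(i) For $d\ge2$, the Green function of $B\Delta^2-T\Delta$ in $\mathbb B_1$ with clamped boundary conditions is positive.*

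*(ii) Let $d\ge1$ and let $f$ be non-decreasing and locally Lipschitz continuous. If $v\in C^4(\mathbb B_1)\cap C^2(\bar{\mathbb B}_1)$ solves $B\Delta^2v-T\Delta v=f(v)$ with clamped boundary conditions and $f(v)>0$ in $\mathbb B_1$, then $v$ is radially symmetric.*

Theorem 1.3 is proved in Section 2. We use the integral version of the moving plane method from [1], where the necessary inequalities are read off from Boggio's formula. Having no such formula, we derive them from the positivity of the Green functions in all higher dimensions. Section 3 contains the proof of Theorem 1.1, and Section 4 that of Theorem 1.2.

Dividing (1.1) by $B$, we assume from now on that $B=1$ and set $A:=\Delta^2-T\Delta$. Linear elliptic theory for $A$ is used as in [6, Chapter 2].

## 2. Radial symmetry

Let $d\ge2$ and let $G=G_d$ be the Green function of $A$. It is symmetric, invariant under $O(d)$, and real analytic off the diagonal. For $y\in\mathbb B_1$, it differs from a fundamental solution with pole $y$ by a function that is smooth up to the boundary.

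### 2.1. A maximum principle

**Lemma 2.1.** *There holds $G\ge0$.*

*Proof.* Let $\mathcal N$ be the operator on the unit sphere that multiplies spherical harmonics of degree $n$ by $n$. This is the Dirichlet-to-Neumann operator, so $\mathcal N\psi\le0$ at a minimum point of $\psi$. For $\vartheta\in(0,1)$, the operator $\vartheta^{\mathcal N}$ is the Poisson integral and preserves non-negativity. In polar coordinates, set

$$D:=\partial_r-\frac{\mathcal N}r,\qquad D^*:=-\partial_r-\frac{\mathcal N+d-1}r.$$

A direct computation gives

$$D^*D=-\Delta,\qquad DD^*=-\Delta+\frac{2\mathcal N+d-1}{r^2}.$$

Let $u\in C^\infty(\bar{\mathbb B}_1)$ be the clamped solution to $Au=f$ with $0\le f\in C_c^\infty(\mathbb B_1)$. Put $w:=-Du$ and $F:=(DD^*+T)w=D(\Delta u-Tu)$. Since $D$ annihilates affine functions, both are $O(r)$ at the origin. From $-D^*F=f$ we obtain

$$F(r,\cdot)=\int_0^r(s/r)^{\mathcal N+d-1}f(s,\cdot)\,ds\ge0.$$

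The boundary conditions give $w=0$ for $r=1$. At a negative minimum of $w$ we would have $(DD^*+T)w<0$, which is impossible. Hence $w\ge0$, and $u(r,\cdot)=\int_r^1(r/s)^{\mathcal N}w(s,\cdot)\,ds\ge0$. ∎

### 2.2. Monotonicity of the Green function

By invariance, $G_d(x,y)=\Phi_d(|x-y|^2,|x|^2,|y|^2)$. Here $\Phi_d$ is defined on the set $\mathcal C$ of all $(p,a,b)$ with $p>0$, $a<1$, $b<1$ for which

$$\begin{pmatrix}a&(a+b-p)/2\\(a+b-p)/2&b\end{pmatrix}$$

is positive semidefinite. This set is convex and independent of $d$. The function $\Phi_d$ is continuous on $\mathcal C$ and smooth in its interior. Adding $\eta(1,1,1)$, with small $\eta>0$, moves any point of $\mathcal C$ into the interior.

**Lemma 2.2.** *In the interior of $\mathcal C$,*

$$\partial_p\Phi_d=-\pi\Phi_{d+2},\qquad\partial_a\Phi_d\le0,\qquad\partial_b\Phi_d\le0.$$

*Moreover, $\Phi_d>0$ on $\mathcal C$.*

*Proof.* The first identity is an instance of the classical dimension shift for zonal kernels. Let $\gamma_k(r,\rho)$ be the Green function of the radial problem in $\mathbb R^k$ with respect to $\rho^{k-1}d\rho$. On functions $r^nv(r)Y_n$, with $Y_n$ a spherical harmonic of degree $n$, the Laplacian acts on $v$ as the radial Laplacian of $\mathbb R^{d+2n}$. Thus, for $r=|x|\ne\rho=|y|$ and $t=x\cdot y/(r\rho)$,

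$$G_d(x,y)=\sum_{n\ge0}(r\rho)^n\gamma_{d+2n}(r,\rho)\,\mathcal Z_n^d(t),$$

where $\mathcal Z_n^d$ is the reproducing kernel of the spherical harmonics of degree $n$. The coefficients decay rapidly, because $G_d$ is smooth on the product of the two spheres. The differentiation formula for Gegenbauer polynomials reads $(\mathcal Z_n^d)'=2\pi\mathcal Z_{n-1}^{d+2}$. Since $p=a+b-2r\rho t$, the identity follows for $a\ne b$, and then everywhere by continuity. In particular, $\partial_p\Phi_d\le0$ by Lemma 2.1.

Next, for $\zeta\in\partial\mathbb B_1$ let

$$H(x,\zeta):=\Delta_yG(x,\zeta)=\lim_{\eta\to0}2\eta^{-2}G(x,(1-\eta)\zeta).$$

Then $H\ge0$, and $H(x,\zeta)$ is a non-decreasing function of $x\cdot\zeta$ for fixed $|x|$. For fixed $y$, the function $z:=(\partial_{x_1}+\partial_{y_1})G(\cdot,y)$ is smooth in $\bar{\mathbb B}_1$. It solves $Az=0$ with boundary data $z=0$ and $\partial_\nu z=\zeta_1H(y,\zeta)$. Green's identity gives Hadamard's formula

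$$(\partial_{x_1}+\partial_{y_1})G(x,y)=-\int_{\partial\mathbb B_1}H(x,\zeta)H(y,\zeta)\,\zeta_1\,d\zeta.$$

For linearly independent $x$ and $y$, choose coordinates with $y_1=0<x_1$. The left-hand side is then $2x_1\partial_a\Phi_d$. Pairing $\zeta$ with its reflection in $\{\zeta_1=0\}$ shows that the right-hand side is non-positive. Hence $\partial_a\Phi_d\le0$, and $\partial_b\Phi_d\le0$ by symmetry.

Finally, if $\Phi_d$ vanished at a point of $\mathcal C$, it would vanish at all points of $\mathcal C$ with larger coordinates. Then $G_d$ would vanish on an open set, and so identically by analyticity. ∎

This proves Theorem 1.3 (i).

### 2.3. A reflection inequality

For $\ell\in(0,1)$, let $x^\ell$ be the reflection of $x$ in $\{x_1=\ell\}$. Set $\Sigma_\ell:=\{x\in\mathbb B_1:x_1>\ell\}$ and

$$K(x,y):=G(x^\ell,y)-G(x,y).$$

Lemma 2.2 and the convexity of $\mathcal C$ imply

$$K(x,y)>0\qquad\text{for }x\in\Sigma_\ell,\quad y_1<\ell,\quad y\ne x^\ell.\tag{2.1}$$

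The key step is the following four-point inequality.

**Lemma 2.3.** *For distinct $x,y\in\Sigma_\ell$, there holds $K(x,y^\ell)+K(x,y)\ge0$.*

*Proof.* Write $x=(\ell+h,\xi)$ and $y=(\ell+k,\xi')$ with $h,k>0$. For small $\eta>0$, define

$$\Psi(\sigma,\alpha,\beta):=\Phi_d(p_0+\eta-2hk\sigma,\ a_0+\eta-2\ell h\alpha,\ b_0+\eta-2\ell k\beta),$$

where $p_0=h^2+k^2+|\xi-\xi'|^2$, $a_0=\ell^2+h^2+|\xi|^2$, and $b_0=\ell^2+k^2+|\xi'|^2$.

Suppose $(\sigma,\alpha,\beta)=(X\cdot Y,X\cdot e,Y\cdot e)$ with unit vectors $X,Y,e\in\mathbb R^3$. For $\eta=0$, the argument of $\Phi_d$ is then the triple of squared lengths associated with the points $(hX-\ell e,\xi)$ and $(kY-\ell e,\xi')$, and it belongs to $\mathcal C$. By convexity this remains true for $|X|\le1$. Hence $\Psi$ is smooth near all these points. There, Lemma 2.2 in dimensions $d$, $d+2$, and $d+4$ gives

$$\Psi_\alpha\ge0,\qquad\Psi_{\sigma\beta}\ge0,\qquad\Psi_{\sigma\sigma\alpha}\ge0.$$

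The quantity to be estimated is the limit as $\eta\to0$ of

$$\begin{aligned}&\Psi(1,1,1)-\Psi(-1,-1,1)+\Psi(-1,1,-1)-\Psi(1,-1,-1)\\&\quad=\int_{-1}^1\big[(\Psi_\sigma+\Psi_\alpha)(t,t,1)+(\Psi_\alpha-\Psi_\sigma)(-t,t,-1)\big]dt\\&\quad\ge\int_{-1}^1\big[\Psi_\sigma(t,t,1)-\Psi_\sigma(-t,t,-1)\big]dt.\end{aligned}$$

We compare the last two terms by a rotation, in the spirit of Slepian's lemma. Let $Y(\theta)$ run along a great circle with $Y\cdot e=\cos\theta$, and put

$$S(\theta):=\int_{|X|=1}\Psi_\sigma(X\cdot Y(\theta),X\cdot e,\cos\theta)\,dX.$$

The last integral above equals $(S(0)-S(\pi))/(2\pi)$. Since $Y'\cdot Y=0$ and $Y'\cdot e=-\sin\theta$, the divergence theorem yields

$$S'(\theta)=-\sin\theta\Big(\int_{|X|<1}\Psi_{\sigma\sigma\alpha}\,dX+\int_{|X|=1}\Psi_{\sigma\beta}\,dX\Big)\le0$$

for $\theta\in[0,\pi]$, and the claim follows. ∎

### 2.4. Proof of Theorem 1.3 (ii)

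Let first $d\ge2$ and set $w_\ell(x):=v(x^\ell)-v(x)$ in $\Sigma_\ell$. Let $\Gamma_\ell$ be the part of $\mathbb B_1$ outside $\Sigma_\ell$ and its reflection; it has positive measure. Green's representation and Lemma 2.3 give

$$w_\ell(x)\ge\int_{\Sigma_\ell}K(x,y^\ell)\big[f(v(y^\ell))-f(v(y))\big]dy+\int_{\Gamma_\ell}K(x,y)f(v(y))\,dy.$$

By (2.1), $w_\ell\ge0$ therefore implies $w_\ell>0$. The same inequality yields

$$\|w_\ell^-\|_\infty\le\operatorname{Lip}(f)\,\|w_\ell^-\|_\infty\,\sup_x\int_{\{w_\ell<0\}}G(x,y^\ell)\,dy.$$

By $L_p$-estimates, the supremum tends to zero with the measure of $\{w_\ell<0\}$. So there is $\delta>0$ such that $|\{w_\ell<0\}|<\delta$ implies $w_\ell>0$ in $\Sigma_\ell$.

This smallness condition holds for $\ell$ close to $1$. By continuity, it also holds near any $\ell>0$ for which $w_\ell\ge0$. Hence $w_\ell\ge0$ for all $\ell\in(0,1)$. Letting $\ell\to0$ and varying the direction proves the symmetry.

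For $d=1$ we use the following fact from [7, 11], whose short proof we recall.

**Lemma 2.4.** *If $\psi\not\equiv0$ is clamped at both ends of a compact interval and $A\psi\ge0$, then $\psi\ge0$, and $\psi''>0$ at both ends.*

*Proof.* Since $(\psi'')''\ge T\psi''$, the set $\{\psi''\le0\}$ is an interval. Since $\psi''$ is orthogonal to affine functions, this interval contains neither end point. Thus $\psi$ is successively convex, concave, and convex, whence $\psi\ge0$. ∎

We now argue as in [9]. The quantity $v'v'''-\frac12(v'')^2-\frac T2(v')^2-\int_0^vf$ is constant, so $v''(-1)=v''(1)$ by Lemma 2.4. The function $z(x):=v(x)-v(-x)$ solves $z''''=Tz''+qz$ with a bounded $q\ge0$, and $z=z'=z''=0$ at $-1$. If $z'''(-1)\ne0$, then $z$ keeps a strict sign on $(-1,1]$, contradicting $z(0)=0$. Hence $z\equiv0$. ∎

Applying Theorem 1.3 (ii) to $v=-u$ proves Theorem 1.1 (i).

## 3. The set of stationary solutions

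From now on, $d\in\{1,2\}$ and all functions are radially symmetric. We write $r_<:=\min\{r,s\}$ and $r_>:=\max\{r,s\}$.

For $f\in C([0,1])$, let $\mathcal Jf$ be the solution to $A\mathcal Jf=-f$ with $\mathcal Jf(0)=(\mathcal Jf)'(1)=0$. One integration shows that $w=(\mathcal Jf)'$ solves

$$-\big(r^{1-d}(r^{d-1}w)'\big)'+Tw=r^{1-d}M_f,\qquad M_f(r):=\int_0^rf(s)s^{d-1}ds,\tag{3.1}$$

with $w(0)=w(1)=0$. Hence

$$(\mathcal Jf)'(r)=\int_0^1g(r,s)M_f(s)\,ds,\qquad g(r,s)\asymp r_<\,r_>^{1-d}(1-r_>),\tag{3.2}$$

where $g$ is the Green function of (3.1) and the constants depend on $T$. The operator $\mathcal J$ is positive and compact on $C([0,1])$.

### 3.1. An analytic curve

The next lemma is the usual monotonicity of the radial initial value problem; compare [9].

**Lemma 3.1.** *Let $q\ge0$ be continuous and let $z\not\equiv0$ solve $Az=qz$ in a ball, with $z(0)=0$. Then, up to the sign of $z$, $\Delta z\ge\Delta z(0)>0$. In particular, $z'(r)\ne0$ for $r>0$.*

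*Proof.* The pair $(z,\psi)$ solves $\Delta z=\psi$ and $\Delta\psi=T\psi+qz$. This is a Volterra system with non-negative kernels. If $\psi(0)=0$, its solution vanishes. If $\psi(0)>0$, both components are non-decreasing. ∎

The substitution $V=\lambda^{-1/3}(1+u)$ turns (1.1) into $AV=-V^{-2}$ with $V'(1)=0$, that is,

$$V=\varepsilon+\mathcal J[V^{-2}],\qquad\varepsilon=V(0)>0.\tag{3.3}$$

Conversely, a positive solution to (3.3) gives the solution $\lambda=V(1)^{-3}$, $u=V/V(1)-1$ to (1.1), and $s=\varepsilon^{-3}$.

**Proposition 3.2.** *For each $\varepsilon>0$, equation (3.3) has a unique positive solution $V_\varepsilon$, which depends analytically on $\varepsilon$. The function $h(\varepsilon):=V_\varepsilon(1)$ tends to $\infty$ as $\varepsilon\to\infty$ and as $\varepsilon\to0$. In the latter limit, $V_\varepsilon(r)\to\infty$ for every $r>0$.*

*Proof.* Schauder's theorem gives a solution in the set $\{\varepsilon\le V\le\varepsilon+\varepsilon^{-2}\mathcal J1\}$. If $V_\varepsilon$ and $V_{\varepsilon'}$ are solutions, then

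$$A(V_\varepsilon-V_{\varepsilon'})=q_{\varepsilon,\varepsilon'}(V_\varepsilon-V_{\varepsilon'}),\qquad q_{\varepsilon,\varepsilon'}:=\frac1{V_\varepsilon V_{\varepsilon'}^2}+\frac1{V_\varepsilon^2V_{\varepsilon'}}.\tag{3.4}$$

Lemma 3.1 thus gives uniqueness. It also shows that $z\mapsto z+\mathcal J[2V_\varepsilon^{-3}z]$ is injective, hence invertible. Analyticity follows from the implicit function theorem. Clearly $h(\varepsilon)\ge\varepsilon$.

Let $m:=M_{V^{-2}}$. Since $V$ is increasing,

$$m(r)/r^d\ \text{ is decreasing},\qquad m(r)\ge r^d/(dV(r)^2).\tag{3.5}$$

Put $\varphi(r):=\int_0^r\int_0^1g(t,s)\,ds\,dt\le Cr^{3/2}$. Then $V\le\varepsilon+m(1)\varphi$, so that

$$m(1)\ge\int_0^1\big(\varepsilon+Cm(1)r^{3/2}\big)^{-2}r^{d-1}dr.$$

This forces $m(1)\to\infty$ as $\varepsilon\to0$. By (3.2) and $m(s)\ge m(1)s^d$, we conclude that $V_\varepsilon(r)\to\infty$ for $r>0$. ∎

Schauder estimates upgrade the analyticity to $C^4(\bar{\mathbb B}_1)$. As $\varepsilon\to\infty$, we have $V_\varepsilon=\varepsilon+O(\varepsilon^{-2})$ in $C^1$, so $u\to0$. As $\varepsilon\to0$, the bound $m(1)-m(r)\le V(r)^{-2}$ gives $m/m(1)\to1$ on $(0,1]$. Hence $V_\varepsilon/m(1)\to\varphi$ in $C^1$ by (3.2), and $u\to\varphi/\varphi(1)-1$. This limit is the end point $\omega$ of [10].

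### 3.2. Turning points

For continuous $q>0$, let $\mu_1(q),\mu_2(q),\dots$ be the eigenvalues of the radial clamped problem $A\phi=\mu q\phi$, in increasing order. They depend continuously on $q$ and are simple by Lemma 3.1. The first eigenfunction has one sign, because $A^{-1}$ is a positive operator. By the min-max principle,

$$\mu_2(q)\ge\inf\Big\{\frac{\int|\Delta\phi|^2+T|\nabla\phi|^2}{\int q\phi^2}\ :\ 0\ne\phi\in H^2_0(\mathbb B_1)\text{ radial},\ \phi(0)=0\Big\}.\tag{3.6}$$

Unless stated otherwise, $q:=2V_\varepsilon^{-3}$ and $\mu_j(\varepsilon):=\mu_j(q)$. The function $Z:=\partial_\varepsilon V_\varepsilon$ satisfies $AZ=qZ$, $Z(0)=1$, $Z'(1)=0$, and $Z(1)=h'(\varepsilon)$. By Lemma 3.1,

$$h'(\varepsilon)=0\iff\mu_j(\varepsilon)=1\text{ for some }j,\tag{3.7}$$

and $Z$ is then the corresponding eigenfunction.

Both $Z-h'$ and $\partial_\varepsilon Z-h''$ are clamped, and $A\partial_\varepsilon Z=q\,\partial_\varepsilon Z-6V^{-4}Z^2$. The symmetry of $A$ therefore gives

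$$6\int V^{-4}Z^3=h''\int qZ-h'\,\partial_\varepsilon\!\int qZ.\tag{3.8}$$

At a critical point of $h$ with $\mu_2(\varepsilon)>1$ we have $Z\ge0$, and so $h''>0$. Consequently:

$$\text{an interval on which }\mu_2>1\text{ contains at most one critical point of }h.\tag{3.9}$$

### 3.3. Exact multiplicity

**Proposition 3.3.** *If $d=1$, or if $d=2$ and $T\le8$, then $\mu_2(\varepsilon)>1$ for all $\varepsilon>0$.*

*Proof.* **Case $d=1$.** The functions in (3.6) are clamped at both ends of $(0,1)$. Hence $\mu_2\ge\mu$, the first eigenvalue of the clamped problem $A\psi=\mu q\psi$ on $(0,1)$. By Lemma 2.4, we may take $\psi\ge0$ with $\psi''(0)>0$ and $\psi''(1)>0$. The function $w:=V'$ solves $Aw=qw$ and is positive in $(0,1)$. It vanishes at both ends, with $w'(0)>0>w'(1)$ by (3.2). Therefore

$$(\mu-1)\int_0^1q\psi w\,dr=w'(0)\psi''(0)-w'(1)\psi''(1)>0.$$

**Case $d=2$.** Let $\phi$ be as in (3.6). Write $r=e^{-t}$, $\phi=r\gamma(t)$, $r\Delta\phi=\chi(t)$, and $k(t):=te^{-t}$. Since $\phi(0)=0$, we have $\gamma(t)=\int_t^\infty k(\tau-t)\chi(\tau)\,d\tau$. Thus $\gamma\in H_0^2(0,\infty)$, $\chi=(\partial_t-1)^2\gamma$, and $\|\gamma\|_2\le\|\chi\|_2$. The last inequality reads

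$$\int\phi^2r^{-4}\le\int|\Delta\phi|^2.\tag{3.10}$$

By Plancherel's theorem, $\psi:=(\partial_t+1)^2\gamma$ has the same norm as $\chi$, and $\gamma(t)=\int_0^tk(t-\tau)\psi(\tau)\,d\tau$. Set $p(t):=r^4q(r)$, so that $\int_0^1q\phi^2r\,dr=\int_0^\infty p\gamma^2dt$. It now suffices to show that the integral operator with kernel $\sqrt{p(t)}\,\Gamma(t,\tau)\sqrt{p(\tau)}$ has norm less than $1$, where

$$\Gamma(t,\tau):=\int_0^{\min\{t,\tau\}}k(t-\sigma)k(\tau-\sigma)\,d\sigma.$$

We apply Schur's test with the help of $y(t):=V'(r)/r$. This function is bounded, positive for $t>0$, and vanishes at $t=0$. With $\mathcal L:=-\partial_t^2+2\partial_t+Te^{-2t}$, equation (3.1) becomes $\mathcal Ly=m(r)$. Since $V(s)^{-2}\ge\int_s^1qV'\,d\rho$,

$$\mathcal Ly\ge\frac12\int_0^1\min\{r,\rho\}^2qV'\,d\rho=\frac12\int_0^\infty\min\{1,e^{-2(t-\tau)}\}\,p(\tau)y(\tau)\,d\tau.$$

By Lemma A.1, the function $\tilde y(t):=\int_0^\infty\Gamma(t,\tau)p(\tau)y(\tau)\,d\tau$ satisfies $\mathcal L\tilde y\le0.99\,\mathcal Ly$. It is bounded and vanishes at $0$. As $\mathcal Le^{2t}\ge0$, the maximum principle applies on the half-line and gives $\tilde y\le0.99\,y$. Schur's test with $\sqrt p\,y$ bounds the norm by $0.99$. ∎

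Near the end point of the curve, no restriction on $T$ is needed.

**Lemma 3.4.** *Let $d=2$, $T\ge0$, and $\varepsilon_0>0$. For small $\varepsilon$, both $\mu_2(\varepsilon)$ and $\mu_2(q_{\varepsilon,\varepsilon_0})$ exceed $1$.*

*Proof.* By (3.2) and (3.5), $V^2V'\ge cr^3\ln(1/r)$ for $r\le1/2$. So $V^3\ge cr^4\ln(1/r)$ there, uniformly in $\varepsilon$. Both weights are thus at most $1/(2r^4)$ on an interval $(0,\delta]$ independent of $\varepsilon$. On $[\delta,1]$ they tend to zero as $\varepsilon\to0$, by Proposition 3.2. The claim follows from (3.6) and (3.10). ∎

*Proof of Theorem 1.1 (ii) and (iii).* Recall that $\lambda=h(\varepsilon)^{-3}$. For large $\varepsilon$ we have $\mu_1>1$, and so $h'\ne0$. For small $\varepsilon$, (3.9) applies by Proposition 3.3 or Lemma 3.4. The analytic function $h$ therefore has finitely many critical points. As $h\to\infty$ at both ends, it takes each large value exactly twice. Under the assumptions of (iii), (3.9) applies on all of $(0,\infty)$, and the only critical point of $h$ is a non-degenerate minimum. ∎

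### 3.4. Unstable solutions and multiplicity

**Proposition 3.5.** *Let $d=2$. If $\mu_n(\varepsilon_0)<1$, then (1.1) has at least $2n$ solutions for $\lambda=h(\varepsilon_0)^{-3}$.*

*Proof.* The functions $\nu_j(\varepsilon):=\mu_j(q_{\varepsilon,\varepsilon_0})$ are continuous, and $\nu_j(\varepsilon_0)<1$ for $j\le n$. They all tend to $\infty$ as $\varepsilon\to\infty$. For $j\ge2$ they exceed $1$ for small $\varepsilon$, by Lemma 3.4.

Since the eigenvalues are simple, there are at least $n+(n-1)$ distinct values $\varepsilon\ne\varepsilon_0$ at which some $\nu_j$ equals $1$. At each of them, (3.4) and Lemma 3.1 show that $V_\varepsilon-V_{\varepsilon_0}$ is a multiple of the eigenfunction. Hence $h(\varepsilon)=h(\varepsilon_0)$. ∎

## 4. Large tension in the disk

Let $d=2$ and $R:=\sqrt T\ge4$. We rescale by $W(r):=R^{4/3}V_\varepsilon(r/R)$ and use $a:=W(0)$ as the parameter. Then $\Delta^2W-\Delta W=-W^{-2}$ in the disk of radius $R$.

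We keep the symbols $\mathcal J,g,\varphi,m,q,Z,h,\mu_j$ for the rescaled objects. Thus

$$W=a+\mathcal J[W^{-2}],\quad q=2W^{-3},\quad Z=\partial_aW,\quad h(a)=W(R),\quad\lambda=TR^2h(a)^{-3}.$$

Constants are independent of $a$ and $R$ unless stated otherwise, and indices of sequences are omitted.

### 4.1. Estimates

In terms of modified Bessel functions,

$$g(r,s)=I_1(r_<)\Big[K_1(r_>)-\frac{K_1(R)}{I_1(R)}I_1(r_>)\Big].$$

Consequently,

$$0\le g\le\frac{r_<}{2r_>},\qquad g\ge c\,\frac{r_<}{r_>}\ \text{ if }r_>\le2,\qquad g\ge\frac cr\ \text{ if }1\le r\le s\le r+1\le R-1.\tag{4.1}$$

The function $P=r\int_0^Rg(r,s)M(s)\,ds$ solves $-P''+P'/r+P=M$ with $P(0)=P(R)=0$. The maximum principle gives

$$r\int_0^Rg(r,s)s^\beta ds\le r^\beta,\qquad0\le\beta\le2.\tag{4.2}$$

It follows that $\varphi'\le1/r$, that $\varphi\asymp r^2\ln(2/r)$ on $(0,1]$, and that $\varphi\asymp\ln(2r)$ on $[1,R]$.

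Set $F:=m(1)$. From $W'(r)\ge m(r)\int_r^Rg(r,s)\,ds$, (3.5), and (4.1), we obtain

$$\begin{aligned}W&\ge c\,m\varphi,&W&\ge cr^{4/3}&&\text{on }(0,1],\\W&\ge cF\varphi,&W&\ge cr^{2/3}&&\text{on }[1,R].\end{aligned}\tag{4.3}$$

Far from the origin, $W$ approaches the singular solution of the second-order problem.

**Lemma 4.1.** *Assume $W(\ell)+m(\ell)\le C_0\ell^{2/3}$ for some $\ell\in[1,R]$. Then $W+m+rW'\le C(\ell+r)^{2/3}$ on $[0,R]$. Moreover, $r^2W^{-3}\to4/9$ as $r/\ell\to\infty$, $r\le R$. Both statements are uniform for fixed $C_0$.*

*Proof.* The bound on $m$ follows from (4.3), and those on $W'$ and $W$ then follow from (4.2).

Consider a sequence with $r_*/\ell\to\infty$. The functions $r_*^{-2/3}W(r_*x)$ are locally equi-Lipschitz on $(0,1]$. The fourth-order term in their equation carries the factor $r_*^{-2}$. Any limit $W_\infty\asymp x^{2/3}$ thus solves $\Delta W_\infty=W_\infty^{-2}$, and $X(t):=e^{-2t/3}W_\infty(e^t)$ solves

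$$X''+\tfrac43X'+\tfrac49X=X^{-2},\qquad t<0,$$

with $X$, $1/X$, and $X'$ bounded. The energy $\frac12X'^2+\frac29X^2+1/X$ has derivative $-\frac43X'^2$. As $t\to-\infty$, the orbit therefore converges to the only equilibrium $(9/4)^{1/3}$. This equilibrium minimizes the non-increasing energy, so $X$ is constant. ∎

For $a$ in a compact subset of $(0,\infty)$, the lemma applies with $\ell=1$. Indeed, $m\le r^2/(2a^2)$ and $W\le a+r^2/(4a^2)$.

We also need a linear counterpart.

**Lemma 4.2.** *Let $0<\beta<1$. Consider a sequence with $\ell\ge1$, $r_*\le R$, $r_*/\ell\to\infty$, and complex-valued functions satisfying*

$$y=y(0)-\mathcal Jf,\qquad|y|+|M_f|\le C(1+r/\ell)^\beta.$$

*If $r^2f-\frac89y=o((r_*/\ell)^\beta)$ uniformly on $[\delta r_*,r_*]$ for every $\delta>0$, then $y(r_*)=o((r_*/\ell)^\beta)$.*

*Proof.* By (4.2), the functions $(\ell/r_*)^\beta y(r_*x)$ are locally equi-Lipschitz on $(0,1]$. Any limit solves $-\Delta y_\infty=\frac89x^{-2}y_\infty$ and is $O(x^\beta)$. It is a combination of $x^{\pm2\sqrt2\,i/3}$, and hence vanishes. ∎

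### 4.2. The lower bound

Take $a=1$ and $L>\pi/\sqrt{8/9}$. Choose $\chi\in C_c^\infty(0,L)$ with $\int\chi'^2<\frac89\int\chi^2$, and put $\phi(r):=\chi(\ln r-t_0)$. Since $r^2q\to8/9$ by Lemma 4.1, there is $t_1$, independent of $R$, such that

$$\int\big(|\Delta\phi|^2+|\nabla\phi|^2-q\phi^2\big)<0\qquad\text{for }t_1\le t_0\le\ln R-L.$$

There are $n=\lfloor(\ln R-t_1)/L\rfloor$ such functions with disjoint supports, so $\mu_n<1$. Proposition 3.5 provides $2n$ solutions at $\lambda=TR^2W(R)^{-3}=(4/9+o(1))T$. Letting $L$ decrease to $3\pi/(2\sqrt2)$, we find at least

$$\Big(\frac{2\sqrt2}{3\pi}-o(1)\Big)\ln T\tag{4.4}$$

solutions at this voltage.

### 4.3. The direction of the turning points

At a point where $\mu_j(a)=1$, differentiating the simple eigenvalue gives

$$\mu_j'(a)=\frac{6I(a)}{\int_0^RqZ^2r\,dr},\qquad I(a):=\int_0^RW^{-4}Z^3r\,dr.\tag{4.5}$$

We determine the sign of $I$ along sequences $(a,R)$ of two types: (I) $a\to\infty$, and (II) $a\to0$.

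Extend $\varphi$ by $\varphi(R)$ beyond $R$. Define $\ell\ge1$ and $E=\ell^{2/3}$ by $E=a$ in case (I), and by $E=F\varphi(\ell)$ in case (II).

**Lemma 4.3.** *In both cases $\ell$ is eventually well defined and $\ell\to\infty$. On $[0,\min\{\ell,R\}]$, we have $W\asymp a+F\varphi$ and $W+m\le CE$. On this interval, uniformly for $|f|\le W^{-2}$,*

$$|\mathcal Jf-M_f(1)\varphi|\le\big(o(1)+Cr/\ell\big)(a+F\varphi).\tag{4.6}$$

*In case (I), $F\varphi(\ell)=o(a)$. In case (II), $F\to\infty$ and $a\int_0^1W^{-3}r\,dr\ge cF$.*

*Proof.* In case (I), everything follows from $m\le r^2/(2a^2)$ and $|\mathcal Jf|\le r^2/(4a^2)$. We turn to case (II).

**Step 1: Concentration of $W^{-2}$.** Since $m(s)\le F(1+s^2)$, (4.2) gives $W\le a+CF\varphi$ on $[0,1]$. As in Proposition 3.2, this forces $F\to\infty$. Hence $\ell$ exists and tends to $\infty$. We shall use

$$\varphi(s)\ge c(s/r)^{3/2}\varphi(r)\ \ (r\le s\le1),\qquad\varphi(s)\ge c(s/r)^{1/6}\varphi(r)\ \ (1\le s\le r).\tag{4.7}$$

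Define $\rho\in(0,1)$ by $\rho^2=F^3\varphi(\rho)^2$, so that $\rho\to0$. On $(0,1]$, (4.3) gives $(m^3)'\le Cr\varphi^{-2}$, whence $F^3-m(r)^3\le Cr^2\varphi(r)^{-2}$. On $[1,R]$ it gives $m'\le Cr(F\varphi)^{-2}$. With (4.7), we deduce

$$F-m(r)\le CF\rho/r\ \ (r\le1),\qquad m(r)-F\le Cr^2(F\varphi(r))^{-2}\ \ (r\ge1).\tag{4.8}$$

**Step 2: A lower bound on $a$.** For $\theta\in(0,1)$, (3.5) and (4.7) yield

$$\frac{\theta F\varphi(\rho)}{\sqrt2}=\frac{\theta\rho}{\sqrt{2F}}\le W(\theta\rho)\le a+C\theta^{3/2}F\varphi(\rho).$$

Taking $\theta$ small gives $a\ge cF\varphi(\rho)$. By (4.8), there is a fixed $K_0$ with $m(K_0\rho)\ge F/2$. On $[0,K_0\rho]$ we have $F\varphi+W\le Ca$. This proves $a\int_0^1W^{-3}r\,dr\ge cF$. Together with (4.3), it also proves $W\ge c(a+F\varphi)$ on $[0,R]$.

**Step 3: Proof of (4.6).** The left-hand side is at most

$$\int_0^r\int_0^Rg(t,s)\,|m(s)-F|\,ds\,dt.$$

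By (4.1) and (4.8), the range $s<1$ contributes at most $CF\rho r$ if $r\le1$, and at most $CF\rho\ln(2r)$ if $r\ge1$. Both are $o(a+F\varphi)$. For the first one, use Step 2 and

$$\rho r\le C\,\frac{\varphi(\rho)+\varphi(r)}{\sqrt{\ln(2/\rho)}}.$$

Now consider the range $s\ge1$. If $r\le1$, it contributes at most $Cr^2/F^2=o(F\varphi)$ by (4.2). If $r\ge1$, we have

$$m(s)-F\le Cr^2(F\varphi(r))^{-2}\big(s/r+s^2/r^2\big).$$

By (4.2) and (4.7), the contribution is then at most $Cr^2(F\varphi(r))^{-2}\le C(r/\ell)^{3/2}F\varphi(r)$. This proves (4.6). The remaining upper bounds follow from (4.6) with $f=W^{-2}$ and from (4.8). ∎

**Lemma 4.4.** *There are $0<a_-<a_+$ such that, for all $R\ge4$ and all critical points $a$ of $h$,*

$$I(a)<0\ \text{ if }a\le a_-,\qquad I(a)>0\ \text{ if }a\ge a_+.$$

*Moreover, $a_+$ can be chosen so that $\liminf_{R\to\infty}I(a_+)>0$.*

*Proof.* Consider a sequence of type (I) or (II), and pass to subsequences freely. Let $R/\ell\to x_1\in[0,\infty]$. It suffices to prove two claims for large indices:

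- If $x_1=0$, then $Z(R)\ne0$.
- If $x_1>0$, then $aI(a)$ has a positive limit in case (I), and $I(a)<0$ in case (II).

**Step 1: Normalization.** Put $\Omega:=W$ for $r\le\ell$ and $\Omega:=W(\ell)(r/\ell)^{1/9}$ for $r\ge\ell$. Then $\Omega\le CW$. Let $z:=Z/\|Z/\Omega\|_\infty$, and let $z(0)/a\to\alpha\in[0,1]$. Since $z=z(0)-\mathcal J[qz]$, Lemma 4.3 gives, for $r\le\min\{\ell,R\}$,

$$W=a+F\varphi+\big(o(1)+O(r/\ell)\big)W,\qquad z=z(0)+\Theta\varphi+\big(o(1)+O(r/\ell)\big)W,\tag{4.9}$$

where $\Theta:=-M_{qz}(1)$ and $|\Theta|\le2F$.

In case (I), set $\kappa:=\alpha$. In case (II), set $\kappa:=\lim\Theta/F$. Inserting (4.9) into the definition of $\Theta$ gives

$$\Theta\Big(1+\int_0^1q\varphi\,r\,dr\Big)=-z(0)\int_0^1q\,r\,dr+o(F).$$

In case (II), Lemma 4.3 shows that $\int_0^1q\varphi\,r\,dr\le C$ and $a\int_0^1q\,r\,dr\asymp F$. Hence $-C\alpha\le\kappa\le-c\alpha$ in that case.

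If $x_1=0$, then (4.9) holds on all of $[0,R]$ with error $o(W)$. The normalization excludes $\alpha=0$, and $z(R)/W(R)\to\kappa\ne0$. This is the first claim.

**Step 2: The limit at scale $\ell$.** Let $x_1>0$. Lemmas 4.1 and 4.3 give $|M_{qz}|\le CE(1+r/\ell)^{1/9}$. By (4.2), the functions $W(\ell x)/E$ and $z(\ell x)/E$ are locally equi-Lipschitz for $x>0$. Their limits solve $\Delta W_*=W_*^{-2}$ and its linearization. By (4.9) and $\varphi'\le1/r$, these limits tend to $1$ and $\kappa$ as $x\to0$.

The first limit is thus the regular solution $W_*$ with $W_*(0)=1$. The second is $\kappa Z_*$, where $Z_*:=W_*-\frac32xW_*'$.

Suppose that $\alpha=0$. Then $\kappa=0$, and (4.9) together with this convergence shows that $z/\Omega\to0$ uniformly where $r/\ell$ is bounded. Lemma 4.2, applied to $z/E$, shows the same where $r/\ell\to\infty$. This contradicts the normalization. Hence $\kappa>0$ in case (I), and $\kappa<0$ in case (II).

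**Step 3: The sign of $I$.** We have

$$E^{-2}\int_0^RW^{-4}z^3r\,dr\to\kappa^3\int_0^{x_1}W_*^{-4}Z_*^3\,x\,dx.$$

Indeed, by $|z|\le\Omega$ and (4.3), the range $r\le\delta\ell$ contributes at most $o(1)+C\delta^{4/3}$. For $x\ge1$, the rescaled integrand is $O(x^{-4/3})$.

The function $\mathcal H:=(xZ_*')^2+2x^2W_*^{-3}Z_*^2$ is positive for $x>0$, vanishes at $0$, and satisfies $\mathcal H'=4xW_*^{-4}Z_*^3$. The limit above therefore equals $\kappa^3\mathcal H(x_1)/4$. If $x_1=\infty$, then

$$|\mathcal H'|/\mathcal H\le\frac{2|Z_*|}{xW_*}=O(x^{-14/9}),$$

so $\mathcal H(\infty)>0$ as well. Since $Z=z/z(0)$, the second claim follows. ∎

### 4.4. The upper bound

It remains to control the intermediate values of $a$.

**Lemma 4.5.** *The number of zeros of $h'$ in $[a_-,a_+]$ is $o(\ln R)$ as $R\to\infty$.*

*Proof.* Constants may now depend on $a_\pm$. Let $\|z\|_\beta:=\sup|z|(1+r)^{-\beta}$. By (4.2), $\|\mathcal Jf\|_\beta\le C_\beta\|f\|_{\beta-2}$ for $0<\beta<1$. By Lemma 4.1, $W\asymp(1+r)^{2/3}$ and $r^2q\to8/9$, uniformly for $a\in[a_-,a_+]$.

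**Step 1: Uniform invertibility.** We claim that $\|z\|_{1/9}\le C\|z+\mathcal J[qz]\|_{1/9}$ for large $R$. Otherwise there is a sequence with $R\to\infty$, $\|z\|_{1/9}=1$, and $\|z-y\|_{1/9}\to0$, where $y:=-\mathcal J[qz]$.

By (4.2), a subsequence of $(y,q)$ converges locally uniformly. The limit solves $\Delta^2y-\Delta y=qy$ in $\mathbb R^2$, with $y(0)=0$ and $y=O(r^{1/9})$. It vanishes by Lemma 3.1. The norm of $y$ is therefore attained at points $r_*\to\infty$, which contradicts Lemma 4.2.

**Step 2: Holomorphic extension.** The difference $w$ of the solutions with parameters $a'$ and $a$ satisfies

$$w+\mathcal J[qw]=a'-a+\mathcal J\big[(W+w)^{-2}-W^{-2}+qw\big].$$

By Step 1, the contraction principle solves this equation in a small ball for $\|\cdot\|_{1/9}$. This works for complex $a'$ in a disk around $a$ whose radius is independent of $R$.

Hence $W$ extends holomorphically to a fixed convex complex neighborhood $\mathcal U$ of $[a_-,a_+]$. On $\mathcal U$ we have $\|Z\|_{1/9}\le C$, $|q|\le C(1+r)^{-2}$, and $r^2q\to8/9$ uniformly as $r\to\infty$.

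For every $\beta\in(0,1/9)$, it follows that $\|Z\|_\beta\le C_\beta$ on $\mathcal U$. Otherwise this norm would be attained at points $r_*\to\infty$, contradicting Lemma 4.2 for $y=Z/\|Z\|_\beta$. Thus

$$|h'|+|M_{qZ}(R)|\le C_\beta R^\beta\qquad\text{on }\mathcal U.$$

**Step 3: Counting zeros.** Fix a closed disk $\mathcal D\subset\mathcal U$ centered at $a_+$. Identity (3.8) at $a_+$, Cauchy's estimates, and $\liminf I(a_+)>0$ give $\max_{\mathcal D}|h'|\ge c_\beta R^{-\beta}$.

Map $\mathcal U$ conformally onto the unit disk, sending a maximum point of $|h'|$ on $\mathcal D$ to the origin. Jensen's formula bounds the number of zeros in $[a_-,a_+]$ by

$$C\ln\frac{\sup_{\mathcal U}|h'|}{\max_{\mathcal D}|h'|}\le2C\beta\ln R+C_\beta,$$

where $C$ does not depend on $\beta$. Letting $\beta\to0$ completes the proof. ∎

*Proof of Theorem 1.2.* By (4.5) and Lemma 4.4, each $\mu_j$ takes the value $1$ at most once in $[a_+,\infty)$, and only if $\mu_j(a_+)\le1$. Likewise, it does so at most once in $(0,a_-]$, and only if $\mu_j(a_-)\le1$.

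If $\mu_j(a_\pm)\le1$, then $\int|\nabla\phi|^2<\int q\phi^2$ for all nonzero $\phi$ in a $j$-dimensional space of radial functions in $H_0^1$. The regular radial solution to $\Delta\phi+q\phi=0$ then has at least $j$ zeros in $(0,R)$. In the variable $t=\ln r$, this equation reads $\phi_{tt}+r^2q\phi=0$, and $r^2q\to8/9$. Sturm's comparison theorem gives

$$j\le\Big(\frac{2\sqrt2}{3\pi}+o(1)\Big)\ln R.$$

By (3.7) and Lemma 4.5, the function $h$ therefore has at most $\big(\frac{2\sqrt2}{3\pi}+o(1)\big)\ln T$ critical points. By Rolle's theorem, $N$ exceeds their number by at most one. Together with (4.4), this proves all assertions. ∎

## Appendix A. A kernel estimate

We prove the inequality used in Proposition 3.3, with the notation introduced there.

**Lemma A.1.** *If $0\le T\le8$, then $\Gamma(\cdot,\tau)\in C^2$ and*

$$\mathcal L\Gamma(\cdot,\tau)(t)\le\frac{0.99}2\min\{1,e^{-2(t-\tau)}\}.$$

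*Proof.* The regularity follows from $k(0)=0$. Let $\delta:=|t-\tau|$ and $\mathcal L_0:=-\partial_t^2+2\partial_t$. Define

$$b(t):=\int_0^txe^{-2x}dx,\qquad P(t):=\int_0^t(4-3x)xe^{-2x}dx,\qquad P_1(t):=\int_0^t(4-3x)e^{-2x}dx-1.$$

The functions $P\ge0$ and $P_1$ are maximal at $t=4/3$. Their values there are $\frac14+\frac74e^{-8/3}$ and $\frac14+\frac34e^{-8/3}$, both less than $3/8$.

For $t\le\tau$, differentiation gives

$$\mathcal L_0\Gamma=e^{-\delta}\big(P(t)+\delta P_1(t)\big)\le\tfrac38.$$

For $t\ge\tau$, it gives

$$e^{2\delta}\mathcal L_0\Gamma=e^\delta\big(P(\tau)-3\delta b(\tau)\big).$$

The function $P-3b=e^{-2\tau}(\frac12+\tau+\frac32\tau^2)-\frac12$ decreases for $\tau>1/3$ and is negative at $3/5$. If $\tau\ge3/5$, the right-hand side is thus at most $e^\delta(1-\delta)P(\tau)\le3/8$. If $\tau<3/5$, it is at most $e^\delta(4-3\delta)b(\tau)\le3e^{1/3}b(3/5)<3/8$.

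Finally, let $\sigma:=\min\{t,\tau\}$. Since $k\le1/e$,

$$e^{-2\sigma}\Gamma\le e^{-1}e^{-3\sigma}(e^\sigma-1-\sigma).$$

At the maximum point of the right-hand side, $e^\sigma=1+\frac32\sigma$, which implies $\sigma>3/4$. The maximum equals $\frac\sigma2e^{-1-3\sigma}\le\frac38e^{-13/4}$. Altogether,

$$\mathcal L\Gamma\le\Big(\frac38+3e^{-13/4}\Big)\min\{1,e^{-2(t-\tau)}\},$$

and $\frac38+3e^{-13/4}<0.492$. ∎
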